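\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Coanalytic two-point sets beyond the constructible reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller obtained a coanalytic two-point set from $V=L$, and Vidny\'anszky turned the method into a general principle which implies that all reals are constructible. We show that far less is needed. If every recursively bounded function agrees infinitely often with a constructible one, then there are a $\Pi^1_1$ two-point set and a $\Pi^1_1$ partition of $\R^3$ into unit circles. These objects therefore exist in the Cohen, Hechler, Laver, Mathias and Miller models, and they are consistent with Martin's axiom for $\sigma$-centered posets and an arbitrarily large continuum. We derive them from a new general principle, which is equivalent to the hypothesis. From the Laver property we obtain further examples, such as a $\Pi^1_1$ set with exactly three points on each circle.
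\end{abstract}

\section{Introduction}

A planar set having exactly two points on each line is called a two-point set. Such sets were constructed by Mazurkiewicz from a well-ordering of the reals. Whether one of them can be Borel is an old problem of Erd\H os, see \cite{mauldin} and \cite[Problem 5.1]{open}. The situation is the same for partitions of $\R^3$ into unit circles, which go back to Conway and Croft \cite{cc}.

Under $V=L$ there is a coanalytic two-point set, by a theorem of Miller \cite{miller}. Vidny\'anszky \cite{vid} isolated a general theorem behind this result, and Fatalini \cite{fat} used it to obtain a coanalytic partition into unit circles. The method chooses one real at each of $\omega_1$ steps, and the conclusion of Vidny\'anszky's theorem implies that every real is in $L$. Some other special sets are known to have simple definitions in the presence of nonconstructible reals. Brendle and Khomskii \cite{bk} built a coanalytic MAD family from $\aleph_1$ perfect pieces, and Schilhan \cite{schilhan} found $\mathbf\Delta^1_2$ maximal independent sets for all analytic hypergraphs in the Sacks model. Maximality is not enough for our problem, however: a circle is a maximal set without three collinear points.

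We replace $V=L$ by the first of the following two hypotheses. In both, $g$ ranges over all functions in $\omega^\omega$ that are bounded by a recursive function.
\begin{itemize}
\item[(H)] For every $g$ there is $y\in\omega^\omega\cap L$ such that $g(i)=y(i)$ for infinitely many $i$.
\item[(Lav)] For every $g$ there is a sequence $S\in L$ such that $|S(i)|\le 2^i$ and $g(i)\in S(i)$ for all $i$.
\end{itemize}
Thus (H) says that no recursively bounded real is eventually different over $L$. The stronger (Lav) is the Laver property over $L$, restricted to recursive bounds.

\begin{theorem}\label{intro}
Assume (H). Then there are a $\Pi^1_1$ two-point set and a $\Pi^1_1$ partition of $\R^3$ into unit circles. If (Lav) holds, there is also a $\Pi^1_1$ subset of the plane with exactly three points on each circle.
\end{theorem}

Hypothesis (H) holds after every finite support iteration of $\sigma$-centered posets over $L$. In particular, coanalytic two-point sets can exist while all $\mathbf\Sigma^1_2$ sets have the Baire property, and hence while there is no coanalytic Hamel basis.

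We do not decide the problem of Erd\H os. There is, however, a reason to expect that Theorem \ref{intro} cannot be pushed much further. Its first conclusion is consistent with $\mathrm{MA}(\sigma\text{-centered})+\neg\mathrm{CH}$, while a geometric statement considered by Mauldin would make it fail under $\mathrm{MA}+\neg\mathrm{CH}$ (Proposition \ref{ma}).

To state the tool behind Theorem \ref{intro} we need a substitute for a definable transfinite induction.

\medskip
\textit{Notation.} We write $x\le_h y$ if $x\in\Delta^1_1(y)$, and $D_z$ for the section of a set $D$ at $z$. For a set or tuple $u$ of reals, $\acl(u)$ is the field of real numbers algebraic over $\Q(u)$.

\begin{definition}\label{selector}
Let $P$ and $T$ be recursively presented Polish spaces. A ranked selector from $P$ to $T$ is a pair of functions $c:P\to T$ and $\rho:P\to\omega_1$ with the following properties, where $\hat p=(p,c(p))$:
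\begin{enumerate}
\item the graph of $c$ is $\Pi^1_1$,
\item $p\le_h c(p)$ for every $p$,
\item there is a $\Delta^1_1$ set $D$ such that $D_{\hat p}=\{\hat q:\rho(q)\le\rho(p)\}$ for every $p$.
\end{enumerate}
\end{definition}

Think of $p$ as a requirement, of $c(p)$ as the choice made for it, and of its rank $\rho(p)$ as the step at which the choice is made. A single step may deal with continuum many requirements.

\begin{theorem}\label{alg}
Assume (H) and let $d\ge1$. There is a ranked selector $(\tau,\rho)$ from $\R^d$ to $[0,1]$ such that
\begin{enumerate}
\item[(a)] if $b_0\ne b_1$ and $\rho(b_0)\le\rho(b_1)$, then $\tau(b_1)\notin\acl(\hat b_0,b_1)$,
\item[(b)] if $b_0,b_1,b_2$ are distinct and $\rho(b_0)\le\rho(b_1),\rho(b_2)$, then the field $\acl(\hat b_0,\hat b_1)\cap\acl(\hat b_0,\hat b_2)$ is contained in $\acl(\hat b_0,b_1)$ or in $\acl(\hat b_0,b_2)$.
\end{enumerate}
\end{theorem}

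This is a special case of a topological statement, the Main Theorem (Theorem \ref{main}), whose conclusion is equivalent to (H).

In the classical construction a collinear triple is prevented by its \emph{last} point, which is chosen to be generic over the earlier ones. In the Cohen model no ranked selector can make such choices (Remark \ref{cohen}). We use the \emph{first} point instead. At infinitely many scales its location is announced by a constructible guess. All other points of equal or higher rank then move slightly, so that no two of them line up when seen from the announced location.

This geometric step is of the kind used by Davies and Fast \cite{df} to build large sets that project injectively in many directions. To keep different guesses from interfering, we reserve a separate scale for each finite initial segment of a guess. This is almost disjoint coding, used much as in the Borel maximal eventually different family of Horowitz and Shelah \cite{hs}. Writing the history of the construction into each chosen real is the device of \cite{miller} and \cite{vid}.

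Section 2 collects background, and Section 3 proves the Main Theorem. Section 4 contains Theorem \ref{alg}, the converse of the Main Theorem, a stronger result under (Lav), and the models in which the hypotheses hold. The geometric consequences and some questions are in Section 5, which uses only the statements of the earlier results.

\section{Preliminaries}

Our references are \cite{mosch} for descriptive set theory and \cite{bj} for forcing. Pointclasses are lightface unless printed in bold. Any two perfect recursively presented Polish spaces are $\Delta^1_1$ isomorphic. For a finite binary string $s$, the set of its extensions in $2^\omega$ is $[s]$. We use Shoenfield's absoluteness theorem and the following two facts.

\begin{theorem}[{\cite[4D.3, 4F.1]{mosch}}]\label{hyp}
If $A$ is $\Pi^1_1$, then so is $\{x:(\exists y\le_h x)\,(x,y)\in A\}$. Every member of a countable $\Sigma^1_1(x)$ set is $\le_h x$.
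\end{theorem}

Let $(2^\omega)^{\le\omega}$ be the space of sequences of length at most $\omega$ in $2^\omega$. We need Vidny\'anszky's theorem only inside $L$.

\begin{theorem}[{\cite[Theorem 3.4]{vid}}]\label{vid}
Assume $V=L$, and let $Y$ be a perfect recursively presented Polish space. Let $F\subset(2^\omega)^{\le\omega}\times Y\times2^\omega$ be $\Pi^1_1$, with every section $F_{(A,y)}$ cofinal under $\le_h$. Then there are a $\Pi^1_1$ set $\{w_\alpha:\alpha<\omega_1\}$, an enumeration $Y=\{y_\alpha:\alpha<\omega_1\}$ and sequences $A_\alpha$ such that $\ran A_\alpha=\{w_\beta:\beta<\alpha\}$ and $w_\alpha\in F_{(A_\alpha,y_\alpha)}$ for all $\alpha$.
\end{theorem}

Given perfect recursively presented Polish spaces $Y$ and $Y'$, fix a $\Delta^1_1$ bijection
\[w\mapsto(A(w),y(w),r(w),r'(w))\]
from $2^\omega$ onto $(2^\omega)^{\le\omega}\times Y\times Y'\times2^\omega$.

\begin{lemma}\label{chain}
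Assume $\omega_1^L=\omega_1$, and let $\Phi:(2^\omega)^{\le\omega}\times Y\to Y'$ be $\Delta^1_1$. There is a $\Pi^1_1$ set $W=\{w_\alpha:\alpha<\omega_1\}$, enumerated without repetition, such that
\begin{enumerate}
\item $\ran A(w_\alpha)=\{w_\beta:\beta<\alpha\}$,
\item $\{y(w_\alpha):\alpha<\omega_1\}=Y\cap L$,
\item $r(w_\alpha)=\Phi(A(w_\alpha),y(w_\alpha))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(A,y,w)\in F$ if $A(w)=A$, $y(w)=y$, $r(w)=\Phi(A,y)$ and $w\notin\ran A$. All but countably many values of $r'(w)$ occur in each section, so the sections are cofinal. Apply Theorem \ref{vid} in $L$ to obtain the $w_\alpha$. Let $W$ be the set defined in $V$ by the same $\Pi^1_1$ formula. It remains to see that $W\subset L$.

The statement that of any two distinct $w,w'\in W$ one occurs in the sequence $A(\cdot)$ of the other is $\Pi^1_2$. It holds in $L$, and hence in $V$. A nonconstructible $w\in W$ occurs in no $A(w_\alpha)$, so $A(w)$ would list every $w_\alpha$. This contradicts $\omega_1^L=\omega_1$.
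\end{proof}

\begin{lemma}\label{implies}
(Lav) implies (H), and (H) implies $\omega_1^L=\omega_1$.
\end{lemma}

\begin{proof}
Divide $\omega$ into consecutive intervals $I_i$ of size $2^i$, and apply (Lav) to $i\mapsto g\res I_i$. Let $y$ copy, at the $k$th point of $I_i$, the $k$th candidate for $g\res I_i$ in $S(i)$, if there is one. Then $y\in L$, and $y$ agrees with $g$ somewhere in each $I_i$.

If $\omega^\omega\cap L=\{y_k:k\in\omega\}$, choose $g(i)\le i$ outside $\{y_k(i):k<i\}$. This $g$ violates (H).
\end{proof}

By \emph{definable} we always mean first-order definable without parameters in the ordered field $\R$. We use some standard consequences of Tarski's quantifier elimination, see \cite{vdd}. The theory of this field is decidable and has definable Skolem functions. An infinite semialgebraic subset of $\R$ contains an interval. The points of a finite set defined from parameters $u$ have their coordinates in $\acl(u)$.

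By decidability, the continuous definable functions on the cubes $[0,1]^e$ can be listed recursively, and they are uniformly computable. Call such a function \emph{admissible} if it is injective in its last variable for every value of the others. The admissible functions can be listed recursively as well.

\begin{lemma}\label{charts}
Let $u\in[0,1]^e$ and $t\in[0,1]$.
\begin{enumerate}
\item If $v\in\acl(u)$, then $v=\eta(u)$ for a continuous definable $\eta:[0,1]^e\to\R$.
\item If $v\in\acl(u,t)\setminus\acl(u)$, then $v=\theta(u,t)$ for an admissible $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), choose $P\in\Q[U,T,V]$ such that $P(u,T,V)$ is nonzero, vanishes at $(t,v)$, and has the least possible total degree. Neither $t$ nor $v$ is in $\acl(u)$, so both $T$ and $V$ occur in $P(u,T,V)$. By minimality, $\partial_TP$ and $\partial_VP$ are nonzero at $(u,t,v)$.

The implicit function theorem gives a closed rational box $Q\times I$ around $(u,t)$ and a rational interval around $v$ in which the equation $P=0$ has a unique solution $\theta_0(u',t')$. We may take $\theta_0$ continuous on $Q\times I$ and strictly monotone in $t'$, with a fixed direction $\sigma\in\{1,-1\}$. It is definable. If $\pi_Q$ and $\pi_I$ denote the nearest point maps, then
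\[\theta(u',t')=\theta_0(\pi_Qu',\pi_It')+\sigma(t'-\pi_It')\]
is as required.

For (1), use the minimal polynomial of $v$ in the same way, and put $\eta=\theta_0\circ\pi_Q$.
\end{proof}

\section{The main theorem}

Let $Z=2^\omega\times2^\omega$. An \emph{$n$-box} is a set $[u]\times[s]$ with $u,s\in2^n$. A subset of $Z$ is \emph{$m$-large} if it meets $\{p\}\times[s]$ for all $p\in2^\omega$ and $s\in2^m$.

\begin{definition}
A closed set $R\subset Z^{k+1}$, where $k\ge1$, is avoidable if for every $z\in Z$ and every $m$ there is a closed $m$-large set $K$ such that $(\{z\}\times K^k)\cap R=\emptyset$.
\end{definition}

In words: once $z$ is known, all other choices can be adjusted beyond their $m$th digits so that together with $z$ they form no configuration from $R$.

\begin{theorem}[Main Theorem]\label{main}
Assume (H). Let $R_l\subset Z^{k_l+1}$, $l\in\omega$, be a uniformly $\Pi^0_1$ sequence of avoidable sets. Then there is a ranked selector $(c,\rho)$ from $2^\omega$ to $2^\omega$ such that
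\[(\hat p_0,\hat p_1,\dots,\hat p_{k_l})\notin R_l\]
whenever $l\in\omega$ and each of $p_1,\dots,p_{k_l}$ is different from $p_0$ and has rank at least $\rho(p_0)$.
\end{theorem}

We begin with a finite version of avoidability. Its point is that $n$ does not depend on the location $u$.

\begin{lemma}\label{step}
From $j$ and $m$ one can compute a number $n>m$ and, for each $u\in2^n$, an $m$-large union $U_u$ of $n$-boxes such that
\begin{equation}\label{miss}
\big(([u]\times[s^\frown0^{n-m}])\times U_u^{k_l}\big)\cap R_l=\emptyset
\qquad\text{for all } s\in2^m \text{ and } l\le j.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $U$ is clopen and $m$-large, $z\in Z$ and $l\in\omega$. Take $m'\ge m$ such that $U$ is a union of $m'$-boxes, and a closed $m'$-large $K$ such that $\{z\}\times K^{k_l}$ misses $R_l$. By compactness, the same holds with a clopen $V\supset K$ in place of $K$. The set $U\cap V$ is again clopen and $m$-large.

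Fix $p\in2^\omega$. Start with $U=Z$ and apply this observation once for each pair consisting of $l\le j$ and $z=(p,s^\frown0^\omega)$, $s\in2^m$. We obtain a clopen $m$-large $U$ that serves all these pairs. By compactness, (\ref{miss}) holds for this $U$ and $u=p\res n$ once $n$ is large enough. Finitely many of the resulting sets $[p\res n]$ cover $2^\omega$, so a single sufficiently large $n$ works for all $u$.

Emptiness of a $\Pi^0_1$ subset of $Z^{k_l+1}$ is a $\Sigma^0_1$ property of its index. Hence a search through the finite objects $(n,(U_u)_u)$ finds a suitable one.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Stages.} Put $m_0=0$. Given $m_j$, apply Lemma \ref{step} to $j$ and $m_j$ to obtain $n_j$ and sets $U_{j,u}$ for $u\in2^{n_j}$. Put $m_{j+1}=n_j+1$. The digits from $m_j$ to $n_j-1$ will be used for avoidance, and digit $n_j$ for coding.

\medskip
\emph{Guesses.} We define a recursive function $f$ and consecutive intervals $J_0,J_1,\dots$ covering $\omega$. Suppose $f\res i$ is known, and let $Y_i=\prod_{i'<i}2^{f(i')}$, a finite set of sequences of strings. Let $J_i$ be the next interval of size $|Y_i|$, and put $f(i)=n_{\max J_i}$. Fix a recursive map $\sigma\mapsto j(\sigma)$ taking each $Y_i$ bijectively onto $J_i$.

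Let $Y=\prod_i2^{f(i)}$. Say that $y\in Y$ \emph{catches} $p\in2^\omega$ if $y(i)=p\res f(i)$ for infinitely many $i$. By (H), every $p$ is caught by a member of $Y\cap L$. By Lemma \ref{implies} we may apply Lemma \ref{chain} to this $Y$, with $Y'=2^\omega$ and $\Phi$ constantly zero. Write $y_\alpha=y(w_\alpha)$.

\medskip
\emph{Plans.} To each $w\in2^\omega$ we attach a sequence $\pi_w$ with $\pi_w(j)\in2^{n_j}$. Let $j=j(\sigma)$, where $\sigma\in Y_i$. In the list consisting of $w$ followed by $A(w)$, find the first $w'$ with $y(w')\res i=\sigma$, and put
\[\pi_w(j)=y(w')(i)\res n_j.\]
If there is no such $w'$, let $\pi_w(j)$ consist of zeros. We claim that if $\beta\le\alpha$, then for all large $i$,
\begin{equation}\label{plan}
\pi_{w_\alpha}(j)=y_\beta(i)\res n_j,\qquad\text{where } j=j(y_\beta\res i).
\end{equation}
Indeed, let $w'$ be the first entry of the list for $w_\alpha$ with $y(w')=y_\beta$. Each of the finitely many earlier entries $w''$ has $y(w'')\res i\ne y_\beta\res i$ for large $i$.

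\medskip
\emph{The selector.} For $p,w\in2^\omega$ define $x=X(p,w)$ by stages. Suppose $s=x\res m_j$ has been defined, and let $u=\pi_w(j)$.
\begin{itemize}
\item If $p\res n_j=u$, put $x\res n_j=s^\frown0^{n_j-m_j}$.
\item Otherwise let $x\res n_j$ be the lexicographically least $s'\supset s$ of length $n_j$ such that $[p\res n_j]\times[s']\subset U_{j,u}$. There is one, since $U_{j,u}$ is an $m_j$-large union of $n_j$-boxes.
\end{itemize}
In both cases put $x(n_j)=(p\oplus w)(j)$. The map $X$ is $\Delta^1_1$. Now let $\rho(p)$ be the least $\alpha$ such that $y_\alpha$ catches $p$, and let
\[c(p)=X(p,w_{\rho(p)}).\]

We check Definition \ref{selector}. Clearly $c(p)$ computes $p$. For any $x\in2^\omega$, let $w^x$ be the real $j\mapsto x(n_{2j+1})$, so that $w^{X(p,w)}=w$. Let $G$ be the $\Delta^1_1$ set of pairs $(p,x)$ such that
\begin{itemize}
\item $x=X(p,w^x)$,
\item $y(w^x)$ catches $p$, and
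\item no $y(w')$ with $w'\in\ran A(w^x)$ catches $p$.
\end{itemize}
The graph of $c$ is $\{(p,x)\in G:w^x\in W\}$, which is $\Pi^1_1$. For $D$ we can take the set of all $((p,x),(p',x'))$ such that $(p',x')\in G$ and $w^{x'}\in\{w^x\}\cup\ran A(w^x)$.

\medskip
\emph{Avoidance.} Let $l$ and $p_0,\dots,p_{k_l}$ be as in the theorem, and let $\beta=\rho(p_0)$. There are arbitrarily large $i$ with $y_\beta(i)=p_0\res f(i)$. For such an $i$ put $j=j(y_\beta\res i)$ and $u=p_0\res n_j$. If $i$ is large enough, then
\begin{itemize}
\item $j\ge l$,
\item none of $p_1,\dots,p_{k_l}$ extends $u$, and
\item by (\ref{plan}), the plans used for $p_0,\dots,p_{k_l}$ all have the value $u$ at $j$.
\end{itemize}
At stage $j$, therefore, the first case of the construction applies to $p_0$ and the second to all the others. So $\hat p_0\in[u]\times[s^\frown0^{n_j-m_j}]$ for some $s\in2^{m_j}$, while $\hat p_1,\dots,\hat p_{k_l}\in U_{j,u}$. By (\ref{miss}) the tuple is not in $R_l$.
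\end{proof}

\section{Generalizations and remarks}

We first pass from binary sequences to real numbers. Fix $d$. For $x\in2^\omega$ let $t(x)=\sum_ix(i)2^{-i-1}$. For $p\in2^\omega$ let $a(p)\in[0,1]^d$ be obtained by splitting the digits of $p$ into $d$ sequences, according to their positions modulo $d$, and applying $t$ to each. For $z=(p,x)$ put $z^*=(a(p),t(x))$.

Fix a definable bijection $h:\R^d\to(0,1)^d$ and a $\Delta^1_1$ injection $b\mapsto p_b$ with $a(p_b)=h(b)$. Then $\acl(a(p_b))=\acl(b)$.

\begin{lemma}\label{transfer}
Let $(c,\rho)$ be a ranked selector from $2^\omega$ to $2^\omega$ such that $t(c(p))$ is rational for at most one $p$. Then $b\mapsto t(c(p_b))$ and $b\mapsto\rho(p_b)$ form a ranked selector from $\R^d$ to $[0,1]$.
\end{lemma}

\begin{proof}
Irrational numbers have unique binary expansions, and the exceptional $c(p)$, if any, is recursive. So $t$ has a $\Delta^1_1$ right inverse $\xi$ with $\xi(t(c(p)))=c(p)$ for every $p$. Pull back the graph of $c$ and the set $D$ along the $\Delta^1_1$ injection $(b,v)\mapsto(p_b,\xi(v))$. Finally, $b\le_hp_b\le_hc(p_b)\le_ht(c(p_b))$.
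\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Write $z_k=(p_k,x_k)$. For admissible functions $\theta,\theta'$ on $[0,1]^{2d+2}$ and $i\in\omega$, let
\begin{align*}
R_\theta&=\{(z_0,z_1):\theta(z_0^*,z_1^*)=0\},\\
R_{\theta,\theta',i}&=\{(z_0,z_1,z_2):p_1(i)=0,\ p_2(i)=1,\ \theta(z_0^*,z_1^*)=\theta'(z_0^*,z_2^*)\}.
\end{align*}
These sets are uniformly $\Pi^0_1$.

To see that they are avoidable, fix $z_0$ and $m$. For $p\in2^\omega$ and $s\in2^m$, the image of $\{p\}\times[s]$ under $z\mapsto\theta(z_0^*,z^*)$ is a closed interval. Its length is positive and depends continuously on $p$. The same holds for $\theta'$, so all these lengths exceed some $\varepsilon>0$. Therefore the closed sets
\[K=\{z:\theta(z_0^*,z^*)\in\varepsilon(\ZZ+\tfrac12)\},\qquad
K'=\{z:\theta'(z_0^*,z^*)\in\varepsilon\ZZ\}\]
are $m$-large. The set $K$ works for $R_\theta$, and
\[\{(p,x)\in K:p(i)=0\}\cup\{(p,x)\in K':p(i)=1\}\]
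works for $R_{\theta,\theta',i}$.

Let $(c,\rho)$ be given by the Main Theorem. From now on $z_k=\hat p_k$, where the $p_k$ are distinct and $p_0$ has the least rank among them. Put $E_k=\acl(z_0^*,a(p_k))$.

If $t(x_1)\in E_1$, then $t(x_1)=\eta(z_0^*,a(p_1))$ with $\eta$ as in Lemma \ref{charts}. Thus $(z_0,z_1)\in R_\theta$ for $\theta(u,v)=v-\eta(u)$, which is impossible. In particular, the hypothesis of Lemma \ref{transfer} holds.

Next let $E=\acl(z_0^*,z_1^*)\cap\acl(z_0^*,z_2^*)$, and suppose $v\in E\setminus(E_1\cup E_2)$. By symmetry we may assume that $p_1(i)=0$ and $p_2(i)=1$ for some $i$. Lemma \ref{charts} gives admissible $\theta,\theta'$ with $\theta(z_0^*,z_1^*)=v=\theta'(z_0^*,z_2^*)$. Then $(z_0,z_1,z_2)\in R_{\theta,\theta',i}$, which is again impossible. So $E\subset E_1\cup E_2$. As a group is never the union of two proper subgroups, $E\subset E_1$ or $E\subset E_2$. Now apply Lemma \ref{transfer}.
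\end{proof}

The hypothesis of the Main Theorem cannot be weakened.

\begin{theorem}\label{converse}
The conclusion of the Main Theorem, asserted for all uniformly $\Pi^0_1$ sequences of avoidable sets, implies (H).
\end{theorem}

\begin{proof}
Let $g$ be recursively bounded. Choose a recursive partition of $\omega$ into intervals $I_i$ with $|I_i|>i$ and $2^{|I_i|}>g(i)$. For $x\in2^\omega$, the set
\[N(x)=\{p:p\res I_i=x\res I_i\text{ for infinitely many }i\}\]
is null. It suffices to show that the sets $N(x)$ with $x\in L$ cover $2^\omega$, since $g$ can be coded by the blocks of a single $p$.

Let $R_l$ consist of the pairs $((p_0,x_0),(p_1,x_1))$ such that $p_0\res I_i\ne x_1\res I_i$ for all $i\ge l$. This set is avoidable: take $K=\{(p,x):x\res I_i=p_0\res I_i\}$ for one large $i$. For the resulting selector,
\begin{equation}\label{null}
\rho(p)\le\rho(q)\quad\Longrightarrow\quad p\in N(c(q))\cup\{q\}.
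\end{equation}
The relation $\rho(p)\le\rho(q)$ is $\Sigma^1_2$ by Definition \ref{selector}. It is a total preorder with null initial segments, so by Fubini's theorem it is not measurable. By a theorem of Solovay (see \cite[Section 9.3]{bj}), all $\Sigma^1_2$ sets are measurable if $\omega_1^L$ is countable. Hence $\omega_1^L=\omega_1$.

By Shoenfield's theorem, $c$ maps $2^\omega\cap L$ into $L$, and this restriction belongs to $L$. Working in $L$, choose for each $\alpha<\omega_1$ a real $q_\alpha$ outside $\bigcup_{\beta<\alpha}(N(c(q_\beta))\cup\{q_\beta\})$. By (\ref{null}) the ranks $\rho(q_\alpha)$ increase strictly, so they are unbounded in $\omega_1$. By (\ref{null}) again, every $p$ lies in some $N(c(q_\alpha))$.
\end{proof}

Under (Lav) the guesses are right at every stage, and any finite number of earlier choices can be taken into account together.

\begin{theorem}\label{laver}
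Assume (Lav) and let $d\ge1$. There is a ranked selector $(\tau,\rho)$ from $\R^d$ to $[0,1]$ such that
\[\tau(b_0)\notin\acl(b_0,\hat b_1,\dots,\hat b_k)\]
whenever $k\ge0$, the points $b_0,\dots,b_k$ are distinct, and $\rho(b_1),\dots,\rho(b_k)\le\rho(b_0)$.
\end{theorem}

\begin{proof}
Let $(R_l)_{l\in\omega}$ recursively list the closed sets
\[\{(z_0,\dots,z_k):t(x_0)=\eta(a(p_0),z_1^*,\dots,z_k^*)\},\]
where $k\ge0$, $z_0=(p_0,x_0)$, and $\eta$ is continuous and definable.

We claim that from $j$, $m$ and $N$ one can compute $n>m$ and a rule of the following kind. Its input consists of at most $N$ \emph{old} $n$-boxes and at most $N$ pairs $(u_i,s_i)\in2^n\times2^m$. Its output consists of \emph{new} $n$-boxes $[u_i]\times[s_i']$ with $s_i'\supset s_i$. For $l\le j$, the set $R_l$ must miss every product whose factors occupy distinct positions in the combined list of boxes and whose first factor is new.

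To prove this, first replace the old boxes by points $o_h\in Z$ and the $u_i$ by points $p_i\in2^\omega$. Choose $x_i\supset s_i$ so that the numbers $t(x_i)$ are algebraically independent over the field generated by all $o_h^*$ and $a(p_i)$. The finitely many tuples in question then lie outside the closed sets $R_l$, so sufficiently small boxes around the points have the required property. The space of tuples $((o_h)_h,(p_i)_i)$ is compact, and there are finitely many possibilities for the $s_i$ and for the lengths of the lists. Hence one $n$ works for every input. As in Lemma \ref{step}, a search finds $n$ and the rule.

Put $m_0=0$. Obtain $n_j$ and the $j$th rule from $j$, $m_j$ and $N=(j+1)2^{j+m_j}$, and put $m_{j+1}=n_j+1$. Let $Y$ be the space of sequences $S$ with $S(j)\subset2^{n_j}$ and $|S(j)|\le2^j$. Let $Y'$ be the space of sequences whose $j$th term is a set of at most $2^{j+m_j}$ many $n_j$-boxes. Define $\Phi(A,S)(j)$ to be the output of the $j$th rule for the following input:
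\begin{itemize}
\item the old boxes are the members of $r(w)(j)$, for $w$ among the first $j$ entries of $A$,
\item the pairs are the members of $S(j)\times2^{m_j}$.
\end{itemize}
Apply Lemma \ref{chain} to $\Phi$.

Now say that $S$ catches $p$ if $p\res n_j\in S(j)$ for all $j$. By (Lav) there is a least $\alpha=\rho(p)$ such that $y(w_\alpha)$ catches $p$. Define $x=c(p)$ by stages. Given $x\res m_j$, let $x\res n_j$ be its unique extension $s'$ with $[p\res n_j]\times[s']\in r(w_\alpha)(j)$, and put $x(n_j)=(p\oplus w_\alpha)(j)$. This recipe is a $\Delta^1_1$ function of an arbitrary pair $(p,w)$, if we extend by zeros whenever there is no unique $s'$. So $(c,\rho)$ is a ranked selector, with $G$ and $D$ defined as in the Main Theorem.

Let $p_0,\dots,p_k$ be distinct, with ranks at most $\alpha=\rho(p_0)$. For large $j$ the strings $p_i\res n_j$ are distinct, and each $w_{\rho(p_i)}$ with $\rho(p_i)<\alpha$ is among the first $j$ entries of $A(w_\alpha)$. Then the $\hat p_i$ lie in distinct boxes of the list used to define $r(w_\alpha)(j)$, and $\hat p_0$ lies in a new one. Hence $(\hat p_0,\dots,\hat p_k)$ belongs to no $R_l$. Lemmas \ref{charts} and \ref{transfer} finish the proof.
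\end{proof}

\begin{remark}\label{cohen}
The conclusion of Theorem \ref{laver} fails if $\R$ is not a union of $\aleph_1$ meager sets, as in the Cohen model. Take $d=1$. For some $b_0$ the analytic set $P=\{b\ne b_0:\rho(b)\le\rho(b_0)\}$ is nonmeager. Then $P-P$ contains an interval, so $\tau(b_0)\in\acl(P)=\R$.
\end{remark}

We close this section by locating the two hypotheses. The next proposition is an instance of standard preservation theory (Judah and Shelah \cite{js}, see also \cite[Chapter 6]{bj}). We include the short argument for its first part.

\begin{proposition}\label{models}
Every extension of $L$ by a finite support iteration of $\sigma$-centered posets satisfies (H). Every extension of $L$ by a countable support iteration of Laver, Mathias, Miller or Sacks forcing satisfies (Lav).
\end{proposition}

\begin{proof}
The iterations in the second sentence have the Laver property \cite[Chapters 6 and 7]{bj}.

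For the first, fix a recursive $b:\omega\to\omega\setminus\{0\}$ and let $\Pi=\prod_ib(i)$. Call a poset \emph{good} if for every name $\dot g$ for a member of $\Pi$ there is a countable $\mathcal A\subset\Pi$ with this property: any ground model $y$ that agrees infinitely often with each member of $\mathcal A$ is forced to agree infinitely often with $\dot g$. Such a $y$ always exists, so it suffices to show that the iteration is good.

Suppose a poset is the union of centered sets $P_k$. As $b(i)$ is finite, there is $g_k(i)<b(i)$ such that no condition in $P_k$ forces $\dot g(i)\ne g_k(i)$. Then $\mathcal A=\{g_k:k\in\omega\}$ works, so $\sigma$-centered posets are good.

At a successor step, name the members of the countable set supplied by the last iterand and apply the induction hypothesis to each. At a limit of uncountable cofinality, $\dot g$ is equivalent to a name from an earlier stage.

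Finally, let $\alpha_k$, $k\in\omega$, be cofinal in a limit stage. Let $\dot g_k$ be a name at stage $\alpha_k$ for a function each of whose initial segments is forced to be an initial segment of $\dot g$ by some condition of the quotient. Suppose $q$ forces that $\dot g$ and $y$ differ everywhere beyond $N$. Then $q$ belongs to some stage $\alpha_k$, and forces the same about $\dot g_k$ and $y$. So the union of the countable sets for the $\dot g_k$ works for $\dot g$.
\end{proof}

\section{Applications}

In each application the selector proposes one object for every requirement. We then discard those objects whose requirements have already been met. The following lemma shows that this does not raise the complexity.

\begin{lemma}\label{prune}
Let $(\tau,\rho)$ be a ranked selector from $\R^d$ to $[0,1]$. Let $B\subset\R^d$, $E\subset(\R^{d+1})^2$, $\lambda:B\to\omega$ and $\phi:B\times[0,1]\to\R^N$ be $\Delta^1_1$, and suppose that $t\le_h\phi(b,t)$ for all $b,t$. Call $b'\in B$ a predecessor of $b\in B$ if $(\hat b',\hat b)\in E$. Suppose that each $b\in B$ has finitely many predecessors, all of smaller rank. Define $S\subset B$ by recursion on rank:
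\[b\in S\iff\text{fewer than $\lambda(b)$ predecessors of $b$ are in $S$.}\]
Then $\{\phi(\hat b):b\in S\}$ is $\Pi^1_1$.
\end{lemma}

\begin{proof}
Let $b\in B$ and $z=\hat b$, and put $M_z=D_z\cap(B\times[0,1])$. A \emph{certificate} for $z$ is a pair of finite sets $T'\subset T\subset M_z$ such that
\begin{itemize}
\item $z\in T$,
\item if $z'\in T$, $z''\in M_z$ and $(z'',z')\in E$, then $z''\in T$,
\item a point $z'=(b',t')\in T$ is in $T'$ exactly when fewer than $\lambda(b')$ points $z''\in T'$ satisfy $(z'',z')\in E$.
\end{itemize}
These conditions are $\Pi^1_1$ in $(z,T,T')$. By induction on rank, every certificate satisfies $T'=T\cap\hat S$, where $\hat S=\{\hat b':b'\in S\}$.

By K\"onig's lemma, the closure of $\{z\}$ under taking $E$-predecessors in $M_z$ is finite. It is a $\Sigma^1_1(z)$ set, so by Theorem \ref{hyp} it yields a certificate that is $\le_hz$. Thus an arbitrary $z$ is in $\hat S$ if and only if it lies on the graph of $\tau\res B$ and has a certificate $(T,T')\le_hz$ with $z\in T'$. By Theorem \ref{hyp}, $\hat S$ is $\Pi^1_1$.

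Since $b\le_h\tau(b)\le_h\phi(\hat b)$, a point $q$ is in $\phi[\hat S]$ if and only if some $z\le_hq$ satisfies $z\in\hat S$ and $\phi(z)=q$. This is again $\Pi^1_1$.
\end{proof}

\subsection{Lines and other curves}

\begin{definition}
Let $A\subset\R^e$ and $F\subset A\times\R^N$ be definable, and let $n\ge2$. The family $(F_a)_{a\in A}$ has order $n$ if
\begin{enumerate}
\item every $F_a$ is infinite,
\item $F_a\cap F_{a'}$ is finite whenever $a\ne a'$,
\item for any $n$ distinct points, only finitely many $F_a$ contain all of them.
\end{enumerate}
\end{definition}

The lines in $\R^N$ form a family of order 2, and so do the unit circles in the plane. The circles in $\R^N$ have order 3, and the graphs of the polynomials of degree less than $n$ have order $n$.

\begin{theorem}\label{curves}
Let $(F_a)_{a\in A}$ have order $n$, and let $\kappa:A\to\{n,n+1,\dots\}$ be $\Delta^1_1$. Assume (H) if $n=2$, and (Lav) if $n>2$. Then there is a $\Pi^1_1$ set $X\subset\R^N$ such that $|X\cap F_a|=\kappa(a)$ for every $a\in A$.
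\end{theorem}

\begin{proof}
Some coordinate projection of $F_a$ is infinite and hence contains an interval. In a fixed recursive list, take the first triple $(i,r,r')$ with rationals $r<r'$ such that the $i$th projection of $F_a$ contains $[r,r']$. For $t\in[0,1]$, use a definable Skolem function to pick a point $\gamma(a,t)\in F_a$ whose $i$th coordinate is $r+t(r'-r)$. The map $\gamma$ is $\Delta^1_1$. The coordinates of $\gamma(a,t)$ lie in $\acl(a,t)$, and $t$ is a rational affine function of one of them.

Let $B=\{(a,k):a\in A,\ k\in\omega,\ k<\kappa(a)\}\subset\R^{e+1}$. Take $(\tau,\rho)$ from Theorem \ref{alg} if $n=2$, and from Theorem \ref{laver} otherwise. In both cases condition (a) of Theorem \ref{alg} holds. For $b=(a,k)\in B$ put $q_b=\gamma(a,\tau(b))$. Below we write $b_i=(a_i,k_i)$ and $q_i=q_{b_i}$.

Suppose $b_0\ne b_1$ and $\rho(b_0)\le\rho(b_1)$. By (a), the point $q_1$ is not algebraic over $(\hat b_0,b_1)$. Hence $q_1\ne q_0$, so the map $b\mapsto q_b$ is injective. Moreover, if $a_0\ne a_1$, then $q_1\notin F_{a_0}$, because the points of the finite set $F_{a_0}\cap F_{a_1}$ are algebraic over $(a_0,a_1)$.

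Call $b'=(a',k')\in B$ a \emph{guest} of $a$ if $a'\ne a$ and $q_{b'}\in F_a$. We have just shown that a guest of $a$ has smaller rank than every $(a,k)\in B$.

We claim that $a$ has at most $n$ guests. Suppose $b_0,\dots,b_n$ are distinct guests. Then $a$ is algebraic over any $n$ of the points $q_0,\dots,q_n$, and each $q_i$ is algebraic over $(a,a_i)$.

If $n=2$, let $b_0$ have the least rank. The coordinates of $a$ lie in $\acl(\hat b_0,\hat b_1)\cap\acl(\hat b_0,\hat b_2)$. By (b), they all lie in $\acl(\hat b_0,b_i)$ for some $i\in\{1,2\}$. Then so do the coordinates of $q_i$, contrary to (a).

If $n>2$, let $b_0$ have the greatest rank. Then $q_0$, and with it $\tau(b_0)$, is algebraic over $(b_0,\hat b_1,\dots,\hat b_n)$. This contradicts Theorem \ref{laver} and proves the claim.

Apply Lemma \ref{prune}, taking the guests of $a$ as the predecessors of $(a,k)$, with $\lambda(a,k)=\kappa(a)-k$ and $\phi((a,k),t)=\gamma(a,t)$. The set $X=\{q_b:b\in S\}$ is $\Pi^1_1$. Suppose that exactly $j$ guests of $a$ are in $S$. Then $j\le n\le\kappa(a)$, and $(a,k)\in S$ exactly when $k<\kappa(a)-j$. Hence $|X\cap F_a|=j+(\kappa(a)-j)=\kappa(a)$.
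\end{proof}

If $\kappa$ is only Borel, relativizing Lemma \ref{prune} gives a coanalytic $X$ under the same hypotheses. For lines, this is the coanalytic version of a question of Mauldin \cite{mauldin} on Borel sets with a prescribed finite number of points on each line.

\subsection{Partitions into unit circles}

We code a unit circle by its center and a unit normal vector. The next result completes the proof of Theorem \ref{intro}.

\begin{theorem}\label{puc}
Assume (H). There is a $\Pi^1_1$ set of unit circles that partitions $\R^3$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{alg} with $d=3$. For $t\in[0,1]$ let $e_t=(t,\sqrt{1-t^2},0)$. Let $C_b$ be the unit circle through $b$ that has center $b+e_{\tau(b)}$ and lies in a vertical plane. We claim that
\begin{equation}\label{meet}
b_0\ne b_1\text{ and }\rho(b_0)\le\rho(b_1)\quad\Longrightarrow\quad C_{b_0}\cap C_{b_1}\subset\{b_1\}.
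\end{equation}

If $q\in C_{b_1}\setminus\{b_1\}$, then the horizontal part of $q-b_1$ is a positive multiple of $e_{\tau(b_1)}$. By (a), no such $q$ is algebraic over $(\hat b_0,b_1)$.

The circle $C_{b_1}$ is a meridian of the horn torus
\[T=\{b_1+v:|v|^4=4(v_1^2+v_2^2)\}.\]
If $C_{b_0}\not\subset T$, then $C_{b_0}\cap T$ is finite. Its points are algebraic over $(\hat b_0,b_1)$, and (\ref{meet}) follows.

Suppose instead that $C_{b_0}\subset T$. Inversion in the unit sphere centered at $b_1$ takes $T\setminus\{b_1\}$ onto a vertical circular cylinder, and the meridians onto its lines. The only circles on the cylinder are its horizontal sections, and these come from horizontal circles. As $C_{b_0}$ is not horizontal, it is a meridian. It differs from $C_{b_1}$, since $b_0$ is algebraic over $(\hat b_0,b_1)$ and so is not on $C_{b_1}$. Distinct meridians meet only at $b_1$. This proves (\ref{meet}).

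Call $b'$ a predecessor of $b$ if $b'\ne b$ and $b\in C_{b'}$. By (\ref{meet}), a predecessor of $b$ has smaller rank than $b$. Applying (\ref{meet}) to two predecessors shows that there is at most one.

Use Lemma \ref{prune} with $B=\R^3$, $\lambda=1$ and $\phi(b,t)=(b+e_t,(-\sqrt{1-t^2},t,0))$. The family $\{C_b:b\in S\}$ is $\Pi^1_1$. It covers $\R^3$, since each $b$ is in $S$ or has a predecessor in $S$. If $b_0,b_1\in S$ are distinct, $\rho(b_0)\le\rho(b_1)$, and their circles meet, then $b_0$ is a predecessor of $b_1$ by (\ref{meet}). This contradicts $b_1\in S$.
\end{proof}

\begin{corollary}\label{cons}
There are a $\Pi^1_1$ two-point set and a $\Pi^1_1$ partition of $\R^3$ into unit circles in each of the following models:
\begin{enumerate}
\item the Cohen, Hechler, Laver, Mathias, Miller and Sacks models over $L$,
\item for any regular $\mu>\aleph_1$ of $L$, a ccc extension of $L$ satisfying $2^{\aleph_0}=\mu$ and $\mathrm{MA}(\sigma\text{-centered})$,
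\item every inner model of ZF of one of these.
\end{enumerate}
In the models of (2), all $\mathbf\Sigma^1_2$ sets have the Baire property and there is no $\mathbf\Sigma^1_2$ Hamel basis.
\end{corollary}

\begin{proof}
The usual model of $\mathrm{MA}(\sigma\text{-centered})$ is obtained by a finite support iteration of $\sigma$-centered posets. So (1) and (2) follow from Proposition \ref{models} and Lemma \ref{implies}.

For (3), note that the existence of two points of a $\Pi^1_1$ set on a given line is a $\Sigma^1_2$ statement, and so is the existence of a circle of a $\Pi^1_1$ family through a given point. By Shoenfield's theorem the same formulas work in the inner model.

In (2), a union of $\aleph_1$ meager sets is meager. Every $\mathbf\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets and therefore has the Baire property. The span of all but one of the elements of a $\mathbf\Sigma^1_2$ Hamel basis would be a proper $\mathbf\Sigma^1_2$ subgroup of $\R$ of countable index, and such a subgroup cannot have the Baire property.
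\end{proof}

Part (3) includes the Cohen--Halpern--L\'evy model. Beriashvili and Schindler \cite{bs} found a two-point set in that model, and Fatalini \cite{fat} found a partition into unit circles. Both can therefore be taken to be $\Pi^1_1$.

\subsection{Problems}

Mauldin \cite{mauldin} proved that no two-point set is the union of countably many rectifiable sets and a set of length zero. He deduced that the question of Erd\H os has a negative answer if the following statement is true.
\begin{itemize}
\item[(M)] Every purely unrectifiable compact planar set of positive finite length contains three collinear points.
\end{itemize}
We do not know whether (M) holds. If it does, his argument also shows that ``$\sigma$-centered'' cannot be omitted from Corollary \ref{cons}.

\begin{proposition}\label{ma}
If (M) and $\mathrm{MA}+\neg\mathrm{CH}$ hold, then there is no $\mathbf\Sigma^1_2$ two-point set.
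\end{proposition}

\begin{proof}
Suppose $X=\bigcup_{\alpha<\omega_1}X_\alpha$ is a two-point set with each $X_\alpha$ Borel. We use standard facts on length from \cite{mattila}. By Crofton's formula, the countably rectifiable Borel subsets of $X$ have bounded length in each disc. Hence one of them, $X'$, has maximal length in every disc of integer radius about the origin.

If $X_\alpha\setminus X'$ had positive length, it would contain a compact set of positive finite length. By maximality this set would be purely unrectifiable, and (M) would give three collinear points of $X$. So each $X_\alpha\setminus X'$ has length zero. Under $\mathrm{MA}+\neg\mathrm{CH}$, a union of $\aleph_1$ sets of length zero has length zero \cite[534B]{fremlin}. Thus $X\setminus X'$ has length zero, contradicting Mauldin's theorem.
\end{proof}

A random real over $L$ refutes (H), which leaves the following gap.

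\begin{problem}
Is the existence of a $\Pi^1_1$ two-point set equivalent to the absence of random reals over $L$?
\end{problem}

By Remark \ref{cohen}, our argument for families of order three does not work in the Cohen model.

\begin{problem}
Does the Cohen model contain a coanalytic planar set with exactly three points on each circle?
\end{problem}

\end{document}
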